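\documentclass[a4paper,notitlepage]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Po}{\mathcal{P}^{\circ}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Positive solutions of an indefinite sublinear Robin problem: exactness results beyond the second Steklov eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the positive solutions of the Robin problem
\[
\begin{cases}
-\Delta u=a(x)u^{q} & \mbox{in $\Omega$},\\
\partial_{\nu}u=\alpha u & \mbox{on $\partial\Omega$},
\end{cases}
\leqno{(P_{\alpha})}
\]
where $a$ changes sign and $0<q<1$. For $q\geq1/3$ we prove that at most one positive solution has the largest Morse index allowed by the Steklov spectrum. We deduce that, for \textit{every} smooth bounded domain and \textit{every} weight, there are at most \textit{four} positive solutions when $\alpha$ is below the third Steklov eigenvalue. The number four, the third eigenvalue and the exponent $1/3$ are all optimal. In dimension one the bound holds for all $\alpha>0$ and all $q\in(0,1)$. For $q\geq 1/3$ we obtain the same results for
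\[
\begin{cases}
-\Delta u=\alpha u+a(x)u^{q} & \mbox{in $\Omega$},\\
\partial_{\nu}u=0 & \mbox{on $\partial\Omega$}.
\end{cases}
\leqno{(S_{\alpha})}
\]
\end{abstract}

\section{Introduction}

This article is concerned with the number of positive solutions of
\[
\begin{cases}
-\Delta u=a(x)u^{q} & \mbox{in $\Omega$},\\
\partial_{\nu}u=\alpha u & \mbox{on $\partial\Omega$}.
\end{cases}
\leqno{(P_{\alpha})}
\]
Throughout, $\Omega$ is a smooth bounded domain of $\mathbb{R}^{N}$, $N\geq1$, with outward unit normal $\nu$. The weight $a\in C(\overline{\Omega})$ takes both signs, $0<q<1$, and $\alpha>0$. Solutions are nonnegative and belong to $W^{2,s}(\Omega)$ for all $s<\infty$. They may have dead cores, and we count those in
\[
\Po:=\{u\in C(\overline{\Omega}):u>0\mbox{ on }\overline{\Omega}\}.
\]

Two spectra play a role. We write $0=\alpha_{1}<\alpha_{2}\leq\alpha_{3}\leq\cdots$ for the eigenvalues, repeated according to multiplicity, of the Steklov problem
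\[
\Delta\varphi=0\ \mbox{ in }\Omega,\qquad\partial_{\nu}\varphi=\alpha\varphi\ \mbox{ on }\partial\Omega.
\]
If $N=1$ there are only two of them, and we put $\alpha_{3}:=\infty$. Given a solution $u\in\Po$, we write $\gamma_{1}(u)<\gamma_{2}(u)\leq\cdots$ for the eigenvalues of
\[
-\Delta\phi-qa(x)u^{q-1}\phi=\gamma\phi\ \mbox{ in }\Omega,\qquad\partial_{\nu}\phi=\alpha\phi\ \mbox{ on }\partial\Omega.
\]
The \textit{Morse index} of $u$ is the number of negative $\gamma_{j}(u)$, and $u$ is \textit{nondegenerate} if no $\gamma_{j}(u)$ vanishes.

For $\alpha=0$ there is at most one solution in $\Po$, by Bandle, Pozio and Tesei \cite{BPT}. For small $\alpha>0$, Chabrowski and Tintarev \cite{CT} found two nontrivial solutions when $\int_{\Omega}a<0$. The question of exactness was taken up by Kaufmann, Ramos Quoirin and Umezu \cite{K1,K2}. In \cite{K2} the weight is H\"older continuous and satisfies
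\[
\int_{\Omega}a<0,\leqno{({\bf A.0})}
\]
\[
\{a>0\}\mbox{ is a finite union of smooth connected components}.\leqno{({\bf A.1})}
\]
It is also assumed that $q\in\mathcal{I}_{\mathcal{N}}$, which means that $(P_{0})$ has a solution $u_{\mathcal{N}}\in\Po$. Let $\alpha_{s}$ be the supremum of those $\alpha$ for which $(P_{\alpha})$ is solvable in $\Po$. Under these hypotheses the following facts are known:

\begin{itemize}
\item every supersolution of $(P_{\alpha})$ in $\Po$ lies above $u_{\mathcal{N}}$ \cite[Proposition 3.2(i)]{K2};
\item for $0<\alpha<\alpha_{s}$ there is a solution $u_{1,\alpha}\in\Po$ with $\gamma_{1}(u_{1,\alpha})>0$ \cite[Theorem 3.4(i)]{K2};
\item if $\alpha_{s}<\alpha_{2}$, there are exactly two solutions in $\Po$ for all $\alpha\in(0,\alpha_{s})$ \cite[Theorem 1.3 and Remark 1.4]{K2}.
\end{itemize}

The last result rests on the nondegeneracy of unstable solutions, which may fail once $\alpha>\alpha_{2}$. In that region \cite{K2} provides a continuum of solutions, and exactness only near the turning point $\alpha_s$. The second eigenvalue is also the limit of the Ambrosetti--Prodi theorem \cite{AP}, past which one typically has lower bounds on the number of solutions, see \cite{LM,CTZ}. For equations such as $(S_{\alpha})$, existence and multiplicity results can be found in \cite{Al,BT,BRQ}. We are not aware of any upper bound past the second eigenvalue that holds for all weights.

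Our starting point is a uniqueness principle for the \textit{most unstable} solution. It does not need $(A.0)$, $(A.1)$ or $q\in\mathcal{I}_{\mathcal{N}}$.

\begin{theorem}\label{t1}
Let $k\geq1$, with $k\leq2$ if $N=1$, and let $0<\alpha<\alpha_{k+1}$. Then $\gamma_{k+1}(u)>0$ for every solution $u\in\Po$ of $(P_{\alpha})$. Assume in addition that $q\geq1/3$, or that $N=1$ and $k=2$. Then at most one solution $u\in\Po$ satisfies $\gamma_{k}(u)\leq0$.
\end{theorem}

The case $k=2$ leads to our main result.

\begin{theorem}\label{t2}
Let $0<\alpha<\alpha_{3}$, and assume that $q\geq1/3$ or $N=1$. Then $(P_{\alpha})$ has at most four solutions in $\Po$. More precisely, it has:
\begin{enumerate}
\item at most one with $\gamma_{1}\geq0$;
\item at most two with $\gamma_{1}<0<\gamma_{2}$;
\item at most one with $\gamma_{2}\leq0$.
\end{enumerate}
If there are four, then they have Morse indices $0,1,1,2$.
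\end{theorem}

In particular, on an interval $(P_{\alpha})$ never has more than four solutions in $\Po$, whatever $a$, $q$ and $\alpha$ are. In the setting of \cite{K2} we get an exact count.

\begin{theorem}\label{t3}
Assume that $a$ is H\"older continuous, that $(A.0)$, $(A.1)$ and $q\in\mathcal{I}_{\mathcal{N}}$ hold, and that $q\geq1/3$ or $N=1$. Let $0<\alpha<\min\{\alpha_{s},\alpha_{3}\}$. Then $(P_{\alpha})$ has between two and four solutions in $\Po$. Moreover:
\begin{enumerate}
\item it has exactly two if all of them satisfy $\gamma_{2}>0$;
\item it has exactly four if and only if one of them satisfies $\gamma_{2}<0$.
\end{enumerate}
\end{theorem}

None of the constants in Theorem \ref{t2} can be improved:

\begin{theorem}\label{t4}
Let $N\geq3$.
\begin{enumerate}
\item Given $q\in(0,1)$ and $k\geq1$, there are $\Omega$, $a$ and $\alpha<\alpha_{k+1}$ such that $(P_{\alpha})$ has at least $2^{k}$ solutions in $\Po$. For $k=2$ there is also such an example on an interval.
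\item Given $q\in(0,1/3)$, there are $\Omega$, $a$ and $\alpha<\alpha_{3}$ such that $(P_{\alpha})$ has at least six solutions in $\Po$, two of which satisfy $\gamma_{2}<0$.
\end{enumerate}
\end{theorem}

Thus four solutions do occur, and $\alpha_{3}$ cannot be replaced by $\alpha_{4}$. For $N\geq3$, the bound four holds for all domains and weights \textit{if and only if} $q\geq1/3$.

\begin{rem}\strut
\begin{enumerate}
\item By uniqueness, the solution with $\gamma_{k}\leq0$ in Theorem \ref{t1} has all the symmetries of $(\Omega,a)$. For instance, it is radial if $\Omega$ is a ball and $a$ is radial.
\item Our theorems do not count solutions with dead cores. Conditions under which there are no such nontrivial solutions are given in \cite[Theorem 1.3(ii)]{K2}. We also leave open the case $N=2$, $q<1/3$.
\end{enumerate}
\end{rem}

Let us describe the idea. If $u$ has the largest possible Morse index, then a certain weighted eigenvalue problem attached to $u$ has a spectral gap. Any second solution $v$ yields an explicit test function for this gap. Setting $r=v/u$, one gets
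\[
\int_{\Omega}uv\,|\nabla\log r|^{2}\left(r^{2q-1}-r^{q}\right)>0.
\]
This inequality cannot hold for both $(u,v)$ and $(v,u)$ when $|2q-1|\leq q$, that is, when $q\geq1/3$. The gap is exploited in the spirit of the Temple--Kato inequality \cite{Ka}. The count then follows from a degree argument, applied to a perturbed problem without dead cores.

The paper is arranged as follows. Section \ref{sec:ex} contains the examples which prove Theorem \ref{t4}. We prove Theorem \ref{t1} in Section \ref{sec:t1}, and Theorems \ref{t2} and \ref{t3} in Section \ref{sec:t2}. Section \ref{sec:S} deals with $(S_{\alpha})$. Two appendices provide a degree formula and a construction of domains.

\section{Examples}\label{sec:ex}

\subsection{Problems on a path}\label{sub:path}

Our examples come from a finite dimensional problem. Take finitely many consecutive integers $i$ as vertices. Fix masses $m_{i}\geq0$, not all zero, and conductances $c_{ij}=c_{ji}$, which are positive if $|i-j|=1$ and zero otherwise. Given a vector $b$, consider
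\[
(Lu)_{i}:=\sum_{j}c_{ij}(u_{i}-u_{j})-\alpha m_{i}u_{i}=b_{i}u_{i}^{q},\qquad u_{i}>0.\leqno{(G_{\alpha})}
\]
Nondegeneracy and Morse index refer to the symmetric matrix $L-q\operatorname{diag}(b_{i}u_{i}^{q-1})$. When all masses are positive, $0=\lambda_{1}<\lambda_{2}<\cdots$ denote the values of $\alpha$ for which $L$ is singular. The next result is proved in Appendix \ref{app:B}.

\begin{prop}\label{transfer}
Let $N\geq3$. Assume that all masses are positive, $b$ takes both signs, $\lambda_{k}<\alpha<\lambda_{k+1}$, and $(G_{\alpha})$ has $M$ nondegenerate solutions. Then there are a smooth bounded domain $\Omega\subset\mathbb{R}^{N}$, a smooth sign-changing weight $a$ and $\alpha'\in(\alpha_{k},\alpha_{k+1})$ such that $(P_{\alpha'})$ has $M$ solutions in $\Po$. Their Morse indices are at least those of the corresponding solutions of $(G_{\alpha})$.
\end{prop}

For $N=1$ the link is more direct. Let $x_{0}<\dots<x_{n}$, $\Omega=(x_{0},x_{n})$ and $a=\sum b_{i}\delta_{x_{i}}$. Positive weak solutions of $(P_{\alpha})$ are then piecewise affine. Their nodal values are the solutions of $(G_{\alpha})$ with $c_{i,i+1}=(x_{i+1}-x_{i})^{-1}$, $m_{0}=m_{n}=1$, and all other masses zero. The linearized form is the direct sum of the above matrix and of the Dirichlet integral on functions vanishing at the nodes. So both problems have the same Morse indices and the same degenerate solutions.

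Since $H^{1}(\Omega)$ is an algebra when $N=1$, the implicit function theorem (IFT) shows that nondegenerate positive solutions persist, with their Morse index, when $a$ is perturbed in the dual of $H^{1}(\Omega)$. We can thus pass from atomic weights to continuous ones and back.

\subsection{On the number four and the eigenvalue $\alpha_{3}$}

Take two vertices with $c_{01}=1$, $m_{0}=1$, $m_{1}=\mu\in\{0,\frac12\}$, and let $\alpha=1$, $b_{0}=-1$. With $t=u_{0}/u_{1}$, the problem $(G_{1})$ becomes
\[
u_{1}^{1-q}=t^{q},\qquad t^{q}(1-\mu-t)=b_{1}.
\]
The function $t^{q}(1-\mu-t)$ is strictly concave and vanishes at $0$ and $1-\mu$. For small $b_{1}>0$ we therefore have two nondegenerate solutions.

Let $\mu=\frac12$, so that $\lambda_{2}=3$, and join $k$ copies of this block by small conductances. The resulting path satisfies $\lambda_{k}<1<\lambda_{k+1}$, and by the IFT it carries $2^{k}$ nondegenerate solutions. Proposition \ref{transfer} gives the first assertion of Theorem \ref{t4}(i). For the second one, let $\mu=0$ and place two mirror copies of the block at the nodes $0,1,R-1,R$, with $R$ large. Then replace the atomic weight by a nearby smooth one.

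\subsection{On the condition $q\geq1/3$}

We prove Theorem \ref{t4}(ii). Fix $q<1/3$ and set
\[
\lambda:=\frac{1}{1-q}\in\left(1,\tfrac32\right),\qquad\Gamma(y):=(2-\lambda)y^{2}+\lambda.
\]

\textit{Step 1: a path with explicit eigenvectors.} We discretize the diffusion $\frac12\Gamma\partial_{y}^{2}-y\partial_{y}$, which is of Pearson type \cite{Wo}. For $n\geq2$ let $y_{i}:=i/\sqrt{n}$ if $|i|<n$. Let $y_{\pm n}:=\pm R$, where $R>y_{n-1}$ is the positive root of $R(R-y_{n-1})=\Gamma(R)$. Put $\delta_{i}^{\pm}:=|y_{i\pm1}-y_{i}|$ and
\[
p_{i}^{\pm}:=\frac{\Gamma(y_{i})\mp y_{i}\delta_{i}^{\mp}}{\delta_{i}^{\pm}(\delta_{i}^{+}+\delta_{i}^{-})}\quad(|i|<n),\qquad p_{n}^{-}=p_{-n}^{+}:=\frac{R}{R-y_{n-1}}.
\]
These numbers are positive because $\Gamma(y)>|y|$. Define
\[
(Tf)_{i}:=p_{i}^{+}(f_{i+1}-f_{i})+p_{i}^{-}(f_{i-1}-f_{i}),
\]
where the term pointing outside the path is omitted at $i=\pm n$. The jumps have first moment $-y_{i}$ and second moment $\Gamma(y_{i})$, and hence
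\[
Ty=-y,\qquad T(y^{2}-1)=-\lambda(y^{2}-1).
\]
Choose positive masses with $\sum m_{i}=1$ and $m_{i}p_{i}^{+}=m_{i+1}p_{i+1}^{-}=:c_{i,i+1}$, and write $\langle f\rangle:=\sum m_{i}f_{i}$. Then $\langle Tf\rangle=0$ for all $f$, so $\langle y^{2}\rangle=1$. The vectors $y$ and $y^{2}-1$ change sign once and twice, respectively. Sturm's theorem for Jacobi matrices gives $\lambda_{2}=1$ and $\lambda_{3}=\lambda$.

We claim that $n$ can be chosen so that $\kappa:=\langle y^{4}\rangle$ satisfies
\begin{equation}\label{kurt}
(1-2q)\kappa>3.
\end{equation}
Otherwise a subsequence of the measures $\sum m_{i}\delta_{y_{i}}$ converges weakly to a probability measure $m$ with second moment $1$ and fourth moment $\kappa_{\infty}\leq3/(1-2q)$. Passing to the limit in $\langle Tg\rangle=0$ by Taylor's formula, we get
\[
\int\left(\tfrac12\Gamma g''-yg'\right)dm=0\qquad\mbox{for all }g\in C_{c}^{\infty}(\mathbb{R}).
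\]
By truncation and dominated convergence this also holds for $g=y^{4}$. It follows that $(3\lambda-4)\kappa_{\infty}=3\lambda$, i.e.\ $(4q-1)\kappa_{\infty}=3$. This is impossible, since $4q-1<1-2q$.

\textit{Step 2: two solutions of index two.} For $b_{i}=-\alpha m_{i}$, the problem $(G_{\alpha})$ reads $-Tu=\alpha(u-u^{q})$. It is invariant under $y\mapsto-y$. By \cite{CR}, a pitchfork
\[
u=1+sy+s^{2}z+O(s^{3}),\qquad(1-q)\alpha=1+\sigma s^{2}+O(s^{4})
\]
bifurcates from $u\equiv1$, and along it the second eigenvalue of the linearization is $2\sigma s^{2}+o(s^{2})$. The terms of order $s^{2}$ in the equation give $(-T-1)z=\frac{q}{2}y^{2}$, so that
\[
z=\frac{q}{2}\left(\frac{y^{2}-1}{\lambda-1}-1\right).
\]
Pairing the terms of order $s^{3}$ with $y$, we find
\[
\sigma=\frac{q(2-q)}{6}\kappa-q\langle y^{2}z\rangle=\frac{q}{6}\bigl(3-(1-2q)\kappa\bigr),
\]
which is negative by \eqref{kurt}. So for some $\alpha\in(\lambda_{2},\lambda_{3})$ there are two nondegenerate solutions of Morse index two.

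\textit{Step 3: six solutions.} Attach a vertex $n+1$ with conductance $\varepsilon$ and $m_{n+1}=b_{n+1}=\varepsilon^{2}$. After division by $\varepsilon$, its equation is $u_{n+1}-u_{n}=O(\varepsilon)$. For small $\varepsilon$ the two solutions persist with index two, and still $\lambda_{2}<\alpha<\lambda_{3}$. By Proposition \ref{degree}, a further small change of $b$ makes all solutions nondegenerate.

Let $u$ be a solution of index two, and let $w$ minimize
\[
I(w):=\tfrac12w\cdot Lw-\tfrac{1}{q+1}\sum b_{i}w_{i}^{q+1}
\]
over $0\leq w\leq u$. We have $w\neq0$ because $b_{n+1}>0$. We have $w\neq u$ because the linearization at $u$ has a positive eigenvector with negative eigenvalue. If $w_{i}=0<w_{j}$ for two neighbours $i,j$, then $\partial_{i}I(w)<0$. If $w_{i}=u_{i}$ and $w_{j}<u_{j}$, then $\partial_{i}I(w)>0$. Both cases contradict minimality, so $w$ is an interior minimizer, and thus a solution of index zero.

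There are now three solutions of even index. By Proposition \ref{degree} there are at least six solutions in all, and Proposition \ref{transfer} completes the proof. \qed

\section{Proof of Theorem \ref{t1}}\label{sec:t1}

\subsection{The quotient of two solutions}

With Section \ref{sec:t2} in mind, we work with the more general problem
\[
\begin{cases}
-\Delta u+\varepsilon(u-\overline{u})=a(x)u^{q} & \mbox{in $\Omega$},\\
\partial_{\nu}u=\alpha u & \mbox{on $\partial\Omega$},
\end{cases}
\leqno{(P_{\alpha}^{\varepsilon})}
\]
where $\varepsilon\geq0$ and $\overline{u}$ is the mean of $u$ over $\Omega$. If $N=1$ and $\varepsilon=0$, we also allow $a$ to be a nonzero finite signed measure on $\overline{\Omega}$.

Write $[f]:=f(x)-f(y)$, and define on $H^{1}(\Omega)$
\[
Q(\phi,\psi):=\int_{\Omega}\nabla\phi\cdot\nabla\psi+\frac{\varepsilon}{2|\Omega|}\iint_{\Omega\times\Omega}[\phi][\psi]-\alpha\int_{\partial\Omega}\phi\psi.
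\]
We abbreviate $Q(\phi):=Q(\phi,\phi)$, and likewise for other bilinear forms. In this section a \textit{solution} is a Lipschitz function $u\in\Po$ such that $Q(u,\phi)=\int au^{q}\phi$ for all $\phi\in H^{1}(\Omega)$. The numbers $\gamma_{j}(u)$ are the eigenvalues of the form $Q(\phi)-q\int au^{q-1}\phi^{2}$.

Given a solution $u$, set
\begin{align*}
\cD_{u}(f,g)&:=\int_{\Omega}u^{2}\nabla f\cdot\nabla g+\frac{\varepsilon}{2|\Omega|}\iint_{\Omega\times\Omega}u(x)u(y)[f][g],\\
\cW_{u}(f,g)&:=-\int au^{q+1}fg.
\end{align*}
The subscript is dropped when $u$ is fixed. For Lipschitz $f,g$ we have Picone's identity $Q(uf,ug)=\cD(f,g)+Q(u,ufg)$. Using the equation and density, we obtain
\begin{equation}\label{picone}
Q(uf,ug)=\cD(f,g)-\cW(f,g)\qquad\mbox{for all }f,g\in H^{1}(\Omega).
\end{equation}
Consequently the linearized form, evaluated at $\phi=uf$, equals
\begin{equation}\label{hess}
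\cH(f):=\cD(f)-(1-q)\cW(f)=q\cD(f)+(1-q)Q(uf).
\end{equation}

Let $v\neq u$ be another solution, and put $r:=v/u$. We have $Q(ur,ug)=-\cW(r^{q},g)$, so \eqref{picone} gives
\begin{equation}\label{quot}
\cW(r-r^{q},g)=\cD(r,g)\qquad\mbox{for all }g\in H^{1}(\Omega).
\end{equation}
As $a\neq0$ and $r\not\equiv1$, it follows that $r$ is \textit{not constant}.

We first deal with stable solutions. Results of this type appear in \cite[Proposition 3.7]{K2} and, for superlinear problems, in \cite{GL}.

\begin{prop}\label{stable}
Let $u\neq v$ be solutions and $f:=r^{1-q}-1$. Then
\begin{equation}\label{super}
\cH_{u}(f,g)\geq q(1-q)\int_{\Omega}u^{2}r^{-q-1}|\nabla r|^{2}g\qquad\mbox{for all }0\leq g\in H^{1}(\Omega).
\end{equation}
If $\varepsilon=0$, equality holds for all $g\in H^1(\Omega)$. Moreover, $\gamma_{1}(u)\geq0$ implies $u\leq v$. In particular, at most one solution satisfies $\gamma_{1}\geq0$.
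\end{prop}

\noindent\textit{Proof.} By \eqref{quot} we have $\cW(f,g)=\cD(r,r^{-q}g)$, and so
\[
\cH(f,g)=\cD(r^{1-q},g)-(1-q)\cD(r,r^{-q}g).
\]
The gradient terms add up to the right-hand side of \eqref{super}. In the double integral, $g(x)$ is multiplied by
\[
r(x)^{1-q}-r(y)^{1-q}-(1-q)r(x)^{-q}\bigl(r(x)-r(y)\bigr),
\]
which is nonnegative by concavity. The same is true for $g(y)$. This proves \eqref{super}.

Suppose that $\gamma_{1}(u)\geq0$. Then $\cH(f,f^{-})=\cH(f^{+},f^{-})-\cH(f^{-})\leq0$, and \eqref{super} shows that $\nabla r=0$ a.e.\ in $\{f<0\}$. Hence $f^{-}$ is constant. Since $r$ is not constant, $f^{-}\equiv0$. \qed\newline

From now on, $k$ and $\alpha$ are as in Theorem \ref{t1}. Let $F_{0}\subset H^{1}(\Omega)$ consist of the functions which are orthogonal in $L^{2}(\partial\Omega)$ to the first $k$ Steklov eigenfunctions. This space has codimension $k$ and contains no element of $\Po$. Since $\alpha<\alpha_{k+1}$, the form $Q$ is positive on $F_{0}\setminus\{0\}$.

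For a solution $u$, let $F:=\{w:uw\in F_{0}\}$. By \eqref{hess},
\begin{equation}\label{F}
\cH(w)\geq(1-q)Q(uw)>0\qquad\mbox{for all }w\in F\setminus\{0\}.
\end{equation}
Therefore $\gamma_{k+1}(u)>0$, which is the first assertion of Theorem \ref{t1}. The second one depends on the quantity
\[
J(u,v):=\cD_{u}(r^{q},\,r^{q}-qr),\qquad r=v/u.
\]
For $\varepsilon=0$ it is
\begin{equation}\label{Jloc}
J(u,v)=q^{2}\int_{\Omega}uv\,|\nabla\log r|^{2}\left(r^{2q-1}-r^{q}\right).
\end{equation}

\begin{prop}\label{gap}
Let $q\in(0,1)$, and let $u\neq v$ be solutions. If $\gamma_{k}(u)\leq0$, then $J(u,v)>0$.
\end{prop}

\noindent\textit{Proof.} Put $\phi:=r-r^{q}$ and $\chi:=qr-r^{q}=\phi-(1-q)r$. By \eqref{hess} and \eqref{quot},
\[
\cH(\phi,\cdot)=\cD(\chi,\cdot).
\]
Since $\gamma_{k}(u)\leq0$, there is a $k$-dimensional space $E$ on which $\cH\leq0$. By \eqref{F} we have $E\cap F=\{0\}$, so $H^{1}(\Omega)=E\oplus F$. Write $\phi=g+w$ with $g\in E$ and $w\in F$. Then
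\[
\cH(w)-\cH(g)=\cH(\phi,2w-\phi)=\cD(\chi,2w-\phi).
\]
Using $(1-q)Q(uw)=\cH(w)-q\cD(w)$, we deduce that
\begin{align*}
(1-q)Q(uw)-\cH(g)+\frac1q\cD(\chi-qw)&=\cD(\chi,2w-\phi)+\frac1q\cD(\chi)-2\cD(\chi,w)\\
&=\frac1q\cD(\chi,\chi-q\phi)=\frac{1-q}{q}J(u,v).
\end{align*}
In the last step we used $\chi-q\phi=-(1-q)r^{q}$.

The three terms on the left are nonnegative. If they all vanish, then $w=0$ by \eqref{F}, and so $\cD(\chi)=0$. Thus $qr-r^{q}$ is constant, and the continuous function $r$ takes at most two values. This contradicts the fact that $r$ is not constant. \qed

\subsection{The case $q\geq1/3$}

\begin{prop}\label{cosh}
If $q\geq1/3$, then $J(u,v)+J(v,u)\leq0$ for any two solutions $u,v$.
\end{prop}

\noindent\textit{Proof.} Let $\ell:=\log r$, which changes sign when $u$ and $v$ are exchanged. By \eqref{Jloc}, the gradient terms of $J(u,v)+J(v,u)$ add up to
\[
2q^{2}\int_{\Omega}uv\,|\nabla\ell|^{2}\bigl(\cosh((2q-1)\ell)-\cosh(q\ell)\bigr).
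\]
This is nonpositive because $|2q-1|\leq q$.

For the double integrals, write $\ell(x)=m+d$, $\ell(y)=m-d$ and $W:=\sqrt{u(x)u(y)v(x)v(y)}$. Then $u(x)u(y)=We^{-m}$, and
\[
u(x)u(y)[r^{q}][r^{q}-qr]=4W\sinh(qd)\left(e^{(2q-1)m}\sinh(qd)-qe^{qm}\sinh d\right).
\]
Exchanging $u$ and $v$ turns $(m,d)$ into $(-m,-d)$. The sum of the two integrands is thus
\[
8W\sinh(qd)\bigl(\cosh((2q-1)m)\sinh(qd)-q\cosh(qm)\sinh d\bigr).
\]
It is nonpositive as well, since $|\sinh(qd)|\leq q|\sinh d|$. \qed

\subsection{The case $N=1$}

\begin{prop}\label{oneD}
Let $N=1$, $\varepsilon=0$ and $q\in(0,1)$. If $u\neq v$ are solutions with $\gamma_{2}(u)\leq0$ and $\gamma_{2}(v)\leq0$, then $J(v,u)\leq0$.
\end{prop}

\noindent\textit{Proof.} Let $\Omega=(0,R)$, $\cH=\cH_{u}$ and $f:=r^{1-q}-1$. By Proposition \ref{stable},
\[
\cH(f,g)=\int_{\Omega}eg,\qquad\mbox{where}\quad e:=q(1-q)u^{2}r^{-q-1}(r')^{2}\geq0,\quad e\not\equiv0.
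\]
Taking $g=f$ and comparing with \eqref{Jloc}, we see that $\cH(f)=\frac{1-q}{q}J(v,u)$. So we must show that $\cH(f)\leq0$.

By \eqref{hess}, $\cH$ is coercive on $H_{0}^{1}(\Omega)$. Let $h_{0},h_{1}$ be $\cH$-orthogonal to $H_{0}^{1}(\Omega)$, with boundary values $(1,0)$ and $(0,1)$, respectively. They solve
\[
-(u^{2}h')'+(1-q)au^{q+1}h=0\quad\mbox{in }\Omega,
\]
and they are positive in $\Omega$ by coercivity. Their Wronskian $\omega:=u^{2}(h_{0}h_{1}'-h_{0}'h_{1})$ is a positive constant.

The matrix $\Lambda_{ij}:=\cH(h_{i},h_{j})$ satisfies $\Lambda_{01}=-\omega$. The space $H^{1}(\Omega)$ is the $\cH$-orthogonal sum of $H_{0}^{1}(\Omega)$ and $\operatorname{span}\{h_{0},h_{1}\}$. Hence $\gamma_{2}(u)\leq0$ implies that $\Lambda$ is negative semidefinite. In particular, its entries are nonpositive and $\det\Lambda\geq0$.

Write $f=f_{0}+\xi_{0}h_{0}+\xi_{1}h_{1}$ with $f_{0}\in H_{0}^{1}(\Omega)$. Then
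\begin{equation}\label{E}
E_{i}:=\int_{\Omega}eh_{i}=(\Lambda\xi)_{i}>0,\qquad i=0,1.
\end{equation}
So $\xi_{0}=f(0)$ and $\xi_{1}=f(R)$ are not both nonnegative. Exchanging the roles of $u$ and $v$ reverses the sign of $f$, so they are not both nonpositive either. Thus $\xi_{0}\xi_{1}<0$.

The Dirichlet Green function of $\cH$ is $G(x,y)=\omega^{-1}h_{1}(x)h_{0}(y)$ for $x\leq y$. Since $h_{1}/h_{0}$ is increasing, we have $G(x,y)\leq\omega^{-1}h_{0}(x)h_{1}(y)$ for all $x,y$. It follows that
\[
\cH(f_{0})=\iint G(x,y)e(x)e(y)\leq\frac{E_{0}E_{1}}{\omega}.
\]
By \eqref{E}, $E_{0}+\omega\xi_{1}=\Lambda_{00}\xi_{0}$ and $E_{1}+\omega\xi_{0}=\Lambda_{11}\xi_{1}$. Therefore
\begin{align*}
\cH(f)&\leq\frac{E_{0}E_{1}}{\omega}+\xi_{0}E_{0}+\xi_{1}E_{1}\\
&=\frac{(E_{0}+\omega\xi_{1})(E_{1}+\omega\xi_{0})}{\omega}-\omega\xi_{0}\xi_{1}=\frac{\det\Lambda}{\omega}\,\xi_{0}\xi_{1}\leq0,
\end{align*}
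as required. \qed\newline

\noindent\textit{Proof of Theorem \ref{t1}.} The first assertion follows from \eqref{F}. Suppose that two different solutions $u,v$ satisfy $\gamma_{k}\leq0$. By Proposition \ref{gap}, both $J(u,v)$ and $J(v,u)$ are positive. This contradicts Proposition \ref{cosh} if $q\geq1/3$, and Proposition \ref{oneD} if $N=1$ and $k=2$. \qed

\begin{rem}\label{general}
The above proof applies to $(P_{\alpha}^{\varepsilon})$ for every $\varepsilon\geq0$ if $q\geq1/3$, and to measure weights if $N=1$ and $\varepsilon=0$.
\end{rem}

\section{Proof of Theorems \ref{t2} and \ref{t3}}\label{sec:t2}

Solutions can leave $\Po$ by developing a dead core, so a degree count is not directly available for $(P_{\alpha})$. The nonlocal term in $(P_{\alpha}^{\varepsilon})$ rules out dead cores, and so do atomic weights in dimension one.\newline

\noindent\textit{Proof of Theorem \ref{t2}.} Item (i) is Proposition \ref{stable}, and item (iii) is Theorem \ref{t1} with $k=2$.

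To prove (ii), suppose that three solutions satisfy $\gamma_{1}<0<\gamma_{2}$. They are nondegenerate, so they persist with Morse index one under small perturbations. We perturb as follows:
\begin{itemize}
\item if $q\geq1/3$, we pass to $(P_{\alpha}^{\varepsilon})$ with a small $\varepsilon>0$;
\item if $N=1$, we keep $\varepsilon=0$ and replace $a$ by a nearby sign-changing atomic weight, as in Subsection \ref{sub:path}.
\end{itemize}
By Proposition \ref{degree}, after a further small change of the weight all positive solutions of the new problem are nondegenerate. Let $n_{j}$ be the number of those with Morse index $j$. Remark \ref{general} and Proposition \ref{stable} give $n_{0}\leq1$, $n_{2}\leq1$, and $n_{j}=0$ for $j\geq3$. Proposition \ref{degree} then yields $n_{1}=n_{0}+n_{2}\leq2$, a contradiction.

Finally, assume that there are four solutions, and let $u$ be the one with $\gamma_{2}(u)\leq0$. We have to exclude $\gamma_{2}(u)=0$. In that case the eigenvalue is simple, because $\gamma_{3}(u)>0$. Let $uf$ be a corresponding eigenfunction with unit $L^{2}$ norm. It changes sign in $\Omega$.

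Given $\zeta\in C_{c}^{\infty}(\Omega)$, the function $u_{t}:=ue^{t\zeta}$ solves $(P_{\alpha})$ with the weight $a_{t}:=-u_{t}^{-q}\Delta u_{t}$, and $a_{t}\to a$ uniformly as $t\to0$. The potential in the linearized operator is $q\Delta u_{t}/u_{t}$, and hence
\[
\frac{d}{dt}\gamma_{2}(u_{t})\Big|_{t=0}=q\int_{\Omega}f^{2}\operatorname{div}(u^{2}\nabla\zeta).
\]
This cannot vanish for every $\zeta$. Otherwise $f^{2}$ would be a nontrivial nonnegative solution of $\operatorname{div}(u^{2}\nabla f^{2})=0$ with an interior zero. So we can choose $\zeta$ and a small $t$ with $\gamma_{1}(u_{t})<0<\gamma_{2}(u_{t})$. The two solutions in (ii) persist for the weight $a_{t}$. This gives three solutions of that type, contradicting (ii). \qed\newline

\noindent\textit{Proof of Theorem \ref{t3}.} The solution $u_{1,\alpha}$ is nondegenerate and has index zero, so by Proposition \ref{degree} it is not the only one. The upper bound is Theorem \ref{t2}. By Proposition \ref{stable}, all other solutions satisfy $\gamma_{1}<0$.

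If every solution has $\gamma_{2}>0$, then all are nondegenerate, and Proposition \ref{degree} gives exactly one of index one. If some solution has $\gamma_{2}<0$, then it is nondegenerate and all others have $\gamma_{2}>0$, by Theorem \ref{t1}. In this case Proposition \ref{degree} gives exactly two solutions of index one, and so four in all. The converse is the last assertion of Theorem \ref{t2}. \qed

\section{The number of positive solutions of $(S_{\alpha})$}\label{sec:S}

Let $0=\tilde{\alpha}_{1}<\tilde{\alpha}_{2}\leq\cdots$ be the Neumann eigenvalues of $-\Delta$ in $\Omega$. In this section $\gamma_{j}(u)$ denotes the $j$-th Neumann eigenvalue of $-\Delta-\alpha-qa(x)u^{q-1}$.

\begin{theorem}
Let $1/3\leq q<1$.
\begin{enumerate}
\item If $0<\alpha<\tilde{\alpha}_{k+1}$, then every solution of $(S_{\alpha})$ in $\Po$ satisfies $\gamma_{k+1}>0$, and at most one satisfies $\gamma_{k}\leq0$.
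\item If $0<\alpha<\tilde{\alpha}_{3}$, then $(S_{\alpha})$ has at most four solutions in $\Po$.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.} Replace $\alpha\int_{\partial\Omega}\phi\psi$ by $\alpha\int_{\Omega}\phi\psi$ in the definition of $Q$. Define $F_{0}$ by orthogonality in $L^{2}(\Omega)$ to the first $k$ Neumann eigenfunctions. Then \eqref{picone}--\eqref{F} and Propositions \ref{stable}, \ref{gap} and \ref{cosh} are unchanged. The proof of Proposition \ref{degree}(i) also goes through, with $\int_{\Omega}$ in place of $\int_{\partial\Omega}$ when testing with $1$. We conclude as for Theorems \ref{t1} and \ref{t2}. \qed

\appendix

\section{A degree formula}\label{app:A}

\begin{prop}\label{degree}
Let $\alpha>0$, and consider one of the following problems:
\begin{enumerate}
\item $(P_{\alpha}^{\varepsilon})$, with $\varepsilon>0$ and a continuous weight which is positive somewhere;
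\item $(G_{\alpha})$, with $\max b_{i}>0$;
\item $(P_{\alpha})$, with $a$ H\"older continuous, under $(A.0)$, $(A.1)$ and $q\in\mathcal{I}_{\mathcal{N}}$.
\end{enumerate}
If all positive solutions are nondegenerate, then there are finitely many, and as many have even Morse index as odd Morse index. In cases (i) and (ii), nondegeneracy holds for a dense set of weights.
\end{prop}

\noindent\textit{Proof.} Consider the weights $a+t$, $0\leq t\leq\|a\|_{\infty}$, and similarly $b+t$ in case (ii). For the last value of $t$ there is no positive solution, as one sees by testing the equation with $1$. We claim that all positive solutions for these weights form a compact subset of $\Po$.

In cases (i) and (iii), suppose that $\|u_{n}\|_{\infty}\to\infty$. By elliptic estimates, a subsequence of $u_{n}/\|u_{n}\|_{\infty}$ converges in $C^{1}(\overline{\Omega})$ to some $w\geq0$, $w\not\equiv0$, with $Q(w,\cdot)=0$. The strong maximum principle and Hopf's lemma give $w\in\Po$. This contradicts $0=Q(w,1)=-\alpha\int_{\partial\Omega}w$. So the solutions are bounded. In case (iii) they lie above $u_{\mathcal{N}}$, and the claim follows.

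In case (i), take a ball in which $a\geq a_{0}>0$, and let $\mu$ be its first Dirichlet eigenvalue. Testing with the corresponding eigenfunction, we find $a_{0}\|u\|_{\infty}^{q-1}\leq\mu+\varepsilon$. So any limit $u$ of positive solutions is nontrivial. Near a zero of $u$ we would have $-\Delta u\geq\varepsilon\overline{u}/2>0$, which is excluded by the strong maximum principle and Hopf's lemma. Hence $u\in\Po$.

In case (ii), a nonnegative solution of $Lu=bu^{q}$ or of $Lu=0$ which vanishes at a vertex also vanishes at its neighbours. The upper bound then follows as before. At a vertex with $b_{i}>0$, the inequality $L_{ii}u_{i}\geq b_{i}u_{i}^{q}$ keeps the solutions away from the zero vector. The claim is proved.

Now let $\mathcal{L}$ be the linear part of the problem, and fix $C$ so that $\mathcal{L}+C$ is coercive. Positive solutions are the fixed points in $\Po$ of
\[
\mathcal{F}_{t}(u):=(\mathcal{L}+C)^{-1}\bigl((a+t)u^{q}+Cu\bigr).
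\]
For small $\delta>0$, this is a compact homotopy on the closure of $\{\delta<u<1/\delta\}$, and that open set contains all positive fixed points. So the Leray--Schauder degree of $\mathrm{Id}-\mathcal{F}_{0}$ on it is zero. The operator $\mathcal{F}_{0}'(u)$ is symmetric for the scalar product defined by $\mathcal{L}+C$, and the number of its eigenvalues larger than $1$ is the Morse index $j$ of $u$. A nondegenerate solution thus contributes $(-1)^{j}$ to the degree.

It remains to prove the density assertion. In case (i), let $X$ be the separable Banach space of functions $u\in W^{2,s}(\Omega)$, $s>N$, with $\Delta u\in C(\overline{\Omega})$ and $\partial_{\nu}u=\alpha u$. The map $u\mapsto u^{-q}\mathcal{L}u$ from $X\cap\Po$ to $C(\overline{\Omega})$ is smooth and Fredholm of index zero. Its regular values are the weights whose positive solutions are all nondegenerate, and they are dense by the Sard--Smale theorem \cite{Sm}. In case (ii), Sard's theorem is enough. \qed

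\section{From paths to domains}\label{app:B}

We prove Proposition \ref{transfer} with a chain of dumbbells. The Steklov spectrum of such domains is studied in \cite{BHM}; we include the estimates that we need.

Take balls $D_{i}$ with $|\partial D_{i}|=m_{i}$, centered on a line, such that consecutive balls are at distance $1$. For small $\tau>0$ put $\eta:=\tau^{N-1}$. Join $D_{i}$ to $D_{i+1}$ by a coaxial circular tube whose cross section has measure $c_{i,i+1}\eta$. Smooth the corners by adding material within distance $O(\tau)$ of each mouth, in such a way that the junctions are uniformly Lipschitz after dilation by $1/\tau$. Call the resulting domain $\Omega_{\tau}$, and set
\[
\mathcal{E}(f,g):=\eta^{-1}\int_{\Omega_{\tau}}\nabla f\cdot\nabla g,\qquad\mathcal{M}(f,g):=\int_{\partial\Omega_{\tau}}fg.
\]
Given a vector $g$, let $\hat{g}$ be the continuous function which equals $g_{i}$ on $D_{i}$ and its junctions, and is affine along the tubes.

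Let $f=f_{\tau}$ satisfy $\mathcal{E}(f)+\mathcal{M}(f)\leq C$, and let $f_{i}$ be its mean over $D_{i}$. By Poincar\'e's inequality, $\|f-f_{i}\|_{H^{1}(D_{i})}^{2}\leq C\eta$, and so the $f_{i}$ are bounded. We now apply Sobolev's inequality in $D_{i}$, and the rescaled Poincar\'e and trace inequalities on an adjacent junction. They show that the mean of $|f-f_{i}|^{2}$ over the boundary of the junction is at most $C\eta\tau^{2-N}=C\tau$. Along a tube, the means of $f$ over the cross sections are bounded, by the Cauchy--Schwarz inequality. Hence the lateral boundary contributes $O(\tau^{N-2})=o(1)$ to $\mathcal{M}(f)$. Integrating along the tubes, we obtain
\begin{equation}\label{lim}
\begin{gathered}
\mathcal{M}(f)=\sum m_{i}f_{i}^{2}+o(1),\qquad\mathcal{E}(f)\geq\sum c_{i,i+1}(f_{i+1}-f_{i})^{2}+o(1),\\
\mathcal{E}(f,\hat{g})-\alpha\mathcal{M}(f,\hat{g})=\sum g_{i}(Lf)_{i}+o(1).
\end{gathered}
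\end{equation}
The min-max principle, with the $\hat{g}$ as test functions, gives $\alpha_{j}(\Omega_{\tau})/\eta\to\lambda_{j}$ for $j\leq k+1$. So $\alpha':=\eta\alpha$ lies in $(\alpha_{k},\alpha_{k+1})$ for small $\tau$.

Choose smooth functions $\rho_{i}\geq0$ with integral $1$, supported in closed balls $B_{i}\subset D_{i}$. Let $B:=\bigcup B_{i}$ and $a:=\eta\sum b_{i}\rho_{i}$. For $g\in C(B)$, let $S_{\tau}g$ be the restriction to $B$ of the solution of
\[
-\Delta f=ag\ \mbox{ in }\Omega_{\tau},\qquad\partial_{\nu}f=\alpha'f\ \mbox{ on }\partial\Omega_{\tau}.
\]
If $g$ is bounded as $\tau\to0$, then so is $\mathcal{E}(f)+\mathcal{M}(f)$. Otherwise we normalize $f$ by $\mathcal{E}(f)+\mathcal{M}(f)=1$. Then \eqref{lim} and the invertibility of $L$ give $\mathcal{M}(f)\to0$, and testing the equation with $f$ gives $\mathcal{E}(f)\to0$, a contradiction.

By \eqref{lim} and interior estimates, it follows that $S_{\tau}\to S_{0}$ in operator norm. Here $S_{0}g$ is constant on each $B_{i}$, with values $L^{-1}\bigl(b_{i}\int\rho_{i}g\bigr)_{i}$. The nondegenerate solutions of $(G_{\alpha})$ are nondegenerate positive solutions of $u=S_{0}(u^{q})$. By the IFT, they continue to $M$ distinct positive solutions of $u=S_{\tau}(u^{q})$ for small $\tau$.

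Each of these extends to $\Omega_{\tau}$ as a function which satisfies the boundary condition, is harmonic outside $B$, and is positive on $B$. Its negative part vanishes on $B$ and satisfies $\mathcal{E}(u^{-})=\alpha\mathcal{M}(u^{-})$. By \eqref{lim}, functions vanishing on $B$ satisfy $\mathcal{M}\leq o(1)\mathcal{E}$, so $u^{-}=0$. The strong maximum principle and Hopf's lemma now give $u\in\Po$.

Finally, the linearized form at $u$, divided by $\eta$ and evaluated at $\hat{g}$, converges to that of $(G_{\alpha})$ evaluated at $g$. This gives the assertion on Morse indices. \qed

\end{document}
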